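\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\HLS}{\mathsf{HLS}}
\newcommand{\affS}{\mathrm{affS}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfY}{\bm{Y}}
\newcommand{\bfZ}{\bm{Z}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
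\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\rSSYT}{rSSYT}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Id}{Id}

\title[Hall--Littlewood--Schubert reciprocity]{A short proof of
Hall--Littlewood--Schubert reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maglione and Voll's self-reciprocity theorem for
Hall--Littlewood--Schubert series. The series is a coordinate of the unique
normalized solution of a triangular linear system. One product of $2\times2$
block matrices shows that inverting the variables preserves this system, up to
rescaling the unknowns. The same argument proves the skew generalization due to
Adin and Bauer. We also show that the coefficients of the system count subspaces
over finite fields, which gives a short derivation of the formulae for affine
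Schubert series.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hall--Littlewood--Schubert series $\HLS_n$ of Maglione and Voll~\cite{MV}
is a weighted generating function for semistandard Young tableaux, with one
variable for each possible column. Its specializations include affine Schubert
series, symplectic Hecke series, and zeta functions of quiver representations.
All of these inherit functional equations from one result,
\cite[Thm.~A]{MV}: inverting the variables multiplies $\HLS_n$ by a signed
monomial. Our purpose is to prove this theorem directly from the definition, in
little more than a page.

We know of two earlier proofs. Maglione and Voll count the lattices with a given
tableau, use this count to write $\HLS_n$ as a $\mathfrak p$-adic integral, and
apply a reciprocity theorem for such integrals, \cite[Thm.~3.1]{MVflag}. Adin and
Bauer~\cite{AB} found an elementary proof, inspired by an idea of Sanyal, which
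covers a larger family of \emph{skew} series. They work with generalized zeta and
M\"obius matrices of the poset of columns. About four pages of
\cite[Sec.~5]{AB} concern these matrices for the poset at hand, and about two more
deduce reciprocity.

Our proof starts from the same weights on pairs of columns as that of Adin and
Bauer. It has two steps.

(1) We rescale the matrix of weights to a matrix $\sfM_n(Y)$ and show that
$\sfM_n(Y)\sfM_n(Y^{-1})=\Id$. Splitting off the letter $n$ reduces this to one
product of $2\times2$ block matrices. No sum over an interval of the poset has
to be evaluated.

(2) We characterize $\HLS_n$ by a linear system with a unique solution. By~(1),
inverting the variables and rescaling produces another solution. The two
solutions agree, and this is the functional equation.

Neither step uses an external result. The brevity does not come from treating a
special case, since the same two steps prove the full theorem of Adin and Bauer.
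Finally, although reciprocity no longer depends on it, we reprove the lattice
enumeration of \cite[Thms.~B and~C]{MV} using the same matrix.

\section{Main objects and main results}

We write $[n]=\{1,\dots,n\}$, and $C(k)$ for the $k$th smallest element of a set
$C\subseteq[n]$.

\subsection{Hall--Littlewood--Schubert series}

For $A,B\subseteq[n]$, write $A\sqsubseteq B$ if $\#A\geq\#B$ and $A(k)\leq B(k)$
for all $k\leq\#B$. Equivalently,
\begin{equation}\label{eq:order}
  \#(A\cap[i])\geq\#(B\cap[i])\qquad\text{for all }i\in[n].
\end{equation}
This partial order has least element $[n]$ and greatest element $\varnothing$.
Read by columns, a semistandard Young tableau with entries in $[n]$ is a sequence
$T=(C_1,\dots,C_\ell)$ of non-empty sets with
$C_1\sqsubseteq\dots\sqsubseteq C_\ell$, where $\ell\geq0$. Let $\SSYT_n$ be the
set of all tableaux and $\rSSYT_n$ the subset of those with distinct columns.

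If $j<\ell$, $k\leq\#C_{j+1}$, and $C_{j+1}(k)\notin C_j$, put
\[
  \Leg_T^+(k,j)=\{a\in C_j\mid C_j(k)\leq a\leq C_{j+1}(k)\}.
\]
In all other cases put $\Leg_T^+(k,j)=\varnothing$. Let $Y$ and
$\bfX=(X_C)_{\varnothing\neq C\subseteq[n]}$ be variables.

\begin{defn}[{\cite[Defs.~1.1 and~1.2]{MV}}]
The \emph{leg polynomial} of $T$ and the \emph{Hall--Littlewood--Schubert series}
are
\begin{align*}
  \Phi_T(Y)&=\prod_{\Leg_T^+(k,j)\neq\varnothing}
     \bigl(1-Y^{\#\Leg_T^+(k,j)}\bigr),\\
  \HLS_n(Y,\bfX)&=\sum_{T\in\rSSYT_n}\Phi_T(Y)\prod_{C\in T}\frac{X_C}{1-X_C}.
\end{align*}
\end{defn}

\begin{thmabc}[{Maglione--Voll \cite[Thm.~A]{MV}}]\label{thm:A}
For every $n\geq1$,
\[
  \HLS_n(Y^{-1},\bfX^{-1})=(-1)^nY^{-\binom n2}X_{[n]}\cdot\HLS_n(Y,\bfX).
\]
\end{thmabc}

The reader interested only in Theorem~\ref{thm:A} may go straight to
Section~\ref{sec:system}.

\subsection{Skew series}

For $n,r\geq0$, let $P_{n,r}=\{0,\dots,r\}\times\{0,1\}^n$. For an element
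$a=(a_0,\dots,a_n)$ put $s_i(a)=a_0+\dots+a_{i-1}$. Write $a\sqsubseteq b$ if
$s_i(a)\geq s_i(b)$ for all $i\in[n+1]$; this is opposite to the order
in~\cite{AB}. With variables $Y_0,\dots,Y_n$, set
\begin{align*}
  w(a,b)&=\binom{a_0}{b_0}_{Y_0}\ \prod_{i\in[n],\ a_i<b_i}
     \bigl(1-Y_i^{s_i(a)-s_i(b)}\bigr),\\
  \epsilon(a)&=(-1)^{s_{n+1}(a)}\,Y_0^{\binom{a_0}2}\prod_{i=1}^nY_i^{s_i(a)}.
\end{align*}
The Gaussian binomial coefficient is zero if $a_0<b_0$.

Now let $P=P_{n_1,r_1}\times\dots\times P_{n_g,r_g}$, with the product order, and
assume $\#P>1$. Give each factor its own $Y$-variables, write $\bfY$ for all of
them, and extend $w$ and $\epsilon$ to $P$ by multiplying over the factors. The
poset $P$ has a least element $e$ and the greatest element $0$. In variables
$\bfX=(X_c)_{0\neq c\in P}$, the \emph{skew series} of~\cite{AB} is
\[
  \HLS_P(\bfY,\bfX)=\sum_{\ell\geq0}\
  \sum_{c_1\sqsubset\dots\sqsubset c_\ell\sqsubset0}\
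  \prod_{j=1}^{\ell}w(c_{j-1},c_j)\frac{X_{c_j}}{1-X_{c_j}},
\]
where $c_0=e$, and $c_1=e$ is allowed. This family contains the generalized
Igusa functions of~\cite{CSV}.

\begin{thmabc}[{Adin--Bauer \cite[Thm.~1.4]{AB}}]\label{thm:B}
For every such $P$,
\[
  \HLS_P(\bfY^{-1},\bfX^{-1})=\epsilon(e)^{-1}X_e\cdot\HLS_P(\bfY,\bfX).
\]
\end{thmabc}

\subsection{Affine Schubert series}

Let $\lri$ be a compact discrete valuation ring with uniformizer $\pi$ and
residue field $\mathbb F_q$, and let $V=\lri^n$. Fix a flag
$V^{(1)}\subset\dots\subset V^{(n)}=V$ of direct summands and a chain
$V=V_{(n)}\twoheadrightarrow\dots\twoheadrightarrow V_{(1)}$ of free quotients,
where $V^{(i)}$ and $V_{(i)}$ have rank~$i$. A \emph{lattice} is a submodule
$\Lambda\leq V$ of finite index. Put $\Lambda^{(i)}=\Lambda\cap V^{(i)}$ and let
$\Lambda_{(i)}$ be the image of $\Lambda$ in $V_{(i)}$.

The \emph{type} of a finite module $\bigoplus_k\lri/\pi^{\lambda_k}\lri$ is the
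partition $\lambda$. Let $\lambda^{(i)}(\Lambda)$ and $\lambda_{(i)}(\Lambda)$ be
the types of $V^{(i)}/\Lambda^{(i)}$ and $V_{(i)}/\Lambda_{(i)}$. The
\emph{affine Schubert series} of intersection type is
\[
  \affS^{\mathrm{in}}_{n,\lri}(\bfZ)=\sum_\Lambda\ \prod_{1\leq k\leq i\leq n}
  Z_{ik}^{\lambda^{(i)}(\Lambda)_k-\lambda^{(i)}(\Lambda)_{k+1}}.
\]
Replacing $\lambda^{(i)}$ by $\lambda_{(i)}$ gives the series
$\affS^{\mathrm{pr}}_{n,\lri}(\bfZ)$ of projection type. For $C\subseteq[n]$, and
with $Z_{i0}=1$, put
\[
  d_n(C)=\Bigl(\sum_{i\in[n]\setminus C}i\Bigr)-\binom{n-\#C+1}2,\qquad
  \bfZ_{n,C}=\prod_{i=1}^nZ_{i,\#(C\cap[i])}.
\]

\begin{thmabc}[{Maglione--Voll \cite[Thms.~B and~C]{MV}}]\label{thm:C}
For every $n\geq1$ and every $\lri$,
\begin{align*}
  \affS^{\mathrm{in}}_{n,\lri}(\bfZ)
    &=\HLS_n\bigl(q^{-1},(q^{d_n(C)}\bfZ_{n,C})_C\bigr),\\
  \affS^{\mathrm{pr}}_{n,\lri}(\bfZ)
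    &=\HLS_n\bigl(q^{-1},(q^{d_n([n]\setminus C)}\bfZ_{n,C})_C\bigr).
\end{align*}
\end{thmabc}

\subsection{Main ideas and structure of the paper}

In Section~\ref{sec:system} we set up the linear system by the standard
transfer-matrix method; cf.~\cite[Sec.~4.7]{EC1}. The factorization of $\Phi_T$
over adjacent columns appears in \cite[Sec.~5]{MV}, and the form of the factors
that we use appears in \cite[Sec.~3]{AB}.

In Section~\ref{sec:funeq} we prove Theorems~\ref{thm:A} and~\ref{thm:B}. The idea
of approaching reciprocity through the matrix of weights and its inverse belongs
to Adin and Bauer, and we claim no novelty for the statement of
Proposition~\ref{prop:inv}, which describes this inverse. What we offer is its
proof by block matrices and the deduction of reciprocity by uniqueness. (Our
account of \cite[Sec.~5]{AB} rests on that paper's outline and table of
contents, not on a line-by-line comparison.) Identities of the shape
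$\sfM\ol{\sfM}=\Id$ are familiar from the $R$-polynomials of Kazhdan and
Lusztig~\cite{KL}, and our weights resemble Brenti's product formulae for
parabolic $R$-polynomials~\cite{Brenti}. We use nothing from that theory.

Section~\ref{sec:lattices} proves Theorem~\ref{thm:C} and is independent of
Section~\ref{sec:funeq}. Maglione and Voll build a lattice by raising its rank,
adding one horizontal strip to its tableau at a time. We keep the rank fixed and
add one column at a time. This is in the spirit of the computation of Hall
polynomials in \cite[Ch.~II]{Mac} and of the gallery counts of Gaussent and
Littelmann~\cite{GL} and Klostermann~\cite{Klostermann}.

\section{Leg polynomials and a linear system}\label{sec:system}

For arbitrary $A,B\subseteq[n]$, define the Laurent polynomial
\begin{equation}\label{eq:phi}
  \phi(A,B)=\prod_{i\in B\setminus A}
  \Bigl(1-Y^{\#(A\cap[i-1])-\#(B\cap[i-1])}\Bigr).
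\end{equation}
Note that $\phi(A,B)=1$ whenever $A\supseteq B$.

\begin{lem}\label{lem:phi}
We have $\phi(A,B)=0$ unless $A\sqsubseteq B$. For a tableau
$T=(C_1,\dots,C_\ell)$ we have $\Phi_T=\prod_{j=1}^{\ell-1}\phi(C_j,C_{j+1})$.
\end{lem}

\begin{proof}
If \eqref{eq:order} fails, let $i$ be the least index at which it fails. Then
$i\in B\setminus A$ and $\#(A\cap[i-1])=\#(B\cap[i-1])$, so the factor of
\eqref{eq:phi} indexed by $i$ is zero.

For the second claim, let $A=C_j$ and $B=C_{j+1}$. The set $\Leg_T^+(k,j)$ is
non-empty exactly when $i=B(k)$ exists and lies outside $A$. It is then obtained
from $A\cap[i-1]$ by deleting the $k-1=\#(B\cap[i-1])$ smallest elements.
\end{proof}

As $\phi(C,C)=1$, repeating a column does not change $\Phi_T$. Expanding the
geometric series in the definition of $\HLS_n$ therefore gives
\begin{equation}\label{eq:expand}
  \HLS_n(Y,\bfX)=\sum_{T=(C_1,\dots,C_\ell)\in\SSYT_n}
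  \Phi_T(Y)\,X_{C_1}\cdots X_{C_\ell}.
\end{equation}
Put $X_\varnothing=1$, and define matrices indexed by all subsets of $[n]$:
\[
  \sfL_n=\bigl(\phi(A,B)\bigr)_{A,B},\qquad \sfX=\diag(X_A)_A.
\]

\begin{lem}\label{lem:system}
Exactly one vector $F=(F_A)_{A\subseteq[n]}$ over $\Q(Y,\bfX)$ satisfies
\begin{equation}\label{eq:system}
  F=\sfL_n\sfX F,\qquad F_\varnothing=1.
\end{equation}
Its coordinate $F_{[n]}$ is $\HLS_n(Y,\bfX)$.
\end{lem}

\begin{proof}
Define power series in $\bfX$ by
\[
  F_A=\sum_{\ell\geq0}\ \sum_{C_1,\dots,C_\ell\neq\varnothing}\
  \prod_{j=1}^\ell\phi(C_{j-1},C_j)X_{C_j},\qquad\text{where }C_0=A.
\]
Splitting off $C_1$ gives $F_A=1+\sum_{B\neq\varnothing}\phi(A,B)X_BF_B$. By
Lemma~\ref{lem:phi} we have $F_\varnothing=1$, so \eqref{eq:system} holds. The same
lemma and \eqref{eq:expand} give $F_{[n]}=\HLS_n$.

For $A\neq\varnothing$, row $A$ of \eqref{eq:system} reads
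\[
  (1-X_A)F_A=\sum_{B\sqsupset A}\phi(A,B)X_BF_B.
\]
By descending induction along $\sqsubseteq$, the solution is unique and rational.
\end{proof}

\section{Functional equations}\label{sec:funeq}

Let $f\mapsto\ol f$ be the automorphism of the field $\Q(Y,\bfX)$ that inverts all
variables. We apply it to vectors and matrices entrywise.

\subsection{A block matrix identity}

For $n\geq0$ put
\[
  \sfE_n=\diag\Bigl(\prod_{a\in A}(-Y^{n-a})\Bigr)_{A\subseteq[n]},\qquad
  \sfM_n=\sfL_n\sfE_n.
\]

\begin{prop}\label{prop:inv}
We have $\sfM_n\ol{\sfM_n}=\Id$.
\end{prop}

\begin{proof}
We use induction on $n$, starting from $\sfM_0=(1)$. Let $n\geq1$. Write
$\sfL,\sfE,\sfM$ for the matrices of index $n-1$, and let
$\sfK=\diag(Y^{\#A})_{A\subseteq[n-1]}$. List the subsets of $[n-1]$ first,
followed by the same subsets with $n$ adjoined.

The factors of \eqref{eq:phi} with $i<n$ do not depend on whether $n$ lies in
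either set. A factor with $i=n$ occurs only in the entries $\phi(A,B\cup\{n\})$
with $A,B\subseteq[n-1]$, and there it equals $1-Y^{\#A-\#B}$. Hence
\[
  \sfL_n=\begin{pmatrix}\sfL&\sfL-\sfK\sfL\sfK^{-1}\\ \sfL&\sfL\end{pmatrix},
  \qquad
  \sfE_n=\begin{pmatrix}\sfE\sfK&0\\0&-\sfE\sfK\end{pmatrix}.
\]
Put $\sfP=\sfM\sfK$ and $\sfQ=\sfK\sfM$. Since $\ol\sfK=\sfK^{-1}$, the induction
hypothesis gives $\sfP\ol\sfQ=\sfQ\ol\sfP=\Id$. Therefore
\[
  \sfM_n\ol{\sfM_n}
  =\begin{pmatrix}\sfP&\sfQ-\sfP\\ \sfP&-\sfP\end{pmatrix}
   \begin{pmatrix}\ol\sfP&\ol\sfQ-\ol\sfP\\ \ol\sfP&-\ol\sfP\end{pmatrix}
  =\begin{pmatrix}\sfQ\ol\sfP&\sfP\ol\sfQ-\sfQ\ol\sfP\\0&\sfP\ol\sfQ\end{pmatrix}
  =\Id.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:A}

Let $F$ be the solution of \eqref{eq:system}, and put $G=\sfX^{-1}\sfE_n\ol F$.
We have $\ol F=\ol{\sfL_n}\,\sfX^{-1}\ol F=\ol{\sfM_n}\,G$. By
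Proposition~\ref{prop:inv},
\[
  G=\sfM_n\ol F=\sfL_n\sfE_n\ol F=\sfL_n\sfX G.
\]
Also $G_\varnothing=1$, so $G=F$ by Lemma~\ref{lem:system}. In coordinates,
\begin{equation}\label{eq:refined}
  \ol{F_A}=(-1)^{\#A}\,Y^{-\sum_{a\in A}(n-a)}X_A\cdot F_A
  \qquad\text{for all }A\subseteq[n].
\end{equation}
The case $A=[n]$ is Theorem~\ref{thm:A}.\qed

\medskip

For $A\neq\varnothing$, the series $X_AF_A$ is the part of \eqref{eq:expand} coming
from tableaux with first column $A$. So \eqref{eq:refined} gives a functional
equation for each of these parts.

\begin{ex}
For $n=2$, with the subsets in the order $\varnothing,1,2,12$,
\[
  \sfM_2=\begin{pmatrix}1&0&0&0\\1&-Y&Y-1&0\\1&0&-1&0\\1&-Y&-1&Y\end{pmatrix}.
\]
Solving \eqref{eq:system} gives $F_2=1/(1-X_2)$ and
\[
  F_1=\frac{1-YX_2}{(1-X_1)(1-X_2)},\qquad
  F_{12}=\frac{1-YX_1X_2}{(1-X_1)(1-X_2)(1-X_{12})}.
\]
Inverting the variables multiplies these three functions by $-X_2$,
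$-Y^{-1}X_1$, and $Y^{-1}X_{12}$, respectively.\hfill$\diamondsuit$
\end{ex}

\subsection{Proof of Theorem~\ref{thm:B}}

Put $\sfL_P=(w(a,b))_{a,b\in P}$, $\sfE_P=\diag(\epsilon(a))_{a\in P}$, and
$\sfM_P=\sfL_P\sfE_P$. We claim that $\sfM_P\ol{\sfM_P}=\Id$. As $\sfM_P$ is the
Kronecker product of the matrices of the factors of $P$, we may assume that
$P=P_{n,r}$.

The induction step in Proposition~\ref{prop:inv} applies unchanged, with blocks
given by $a_n=0$ and $a_n=1$ and with $\sfK=\diag(Y_n^{s_n(a)})_{a\in P_{n-1,r}}$.
For the base case $n=0$, write $Y=Y_0$. The matrix $\sfM_P\ol{\sfM_P}$ is then
lower triangular, and for $a\geq c$ its $(a,c)$-entry is
\[
  \sum_{b=c}^a(-1)^{b-c}Y^{\binom b2-\binom c2}\binom ab_Y\binom bc_{Y^{-1}}
  =\binom ac_Y\sum_{k=0}^{a-c}(-1)^kY^{\binom k2}\binom{a-c}k_Y.
\]
Here we used $\binom bc_{Y^{-1}}=Y^{-c(b-c)}\binom bc_Y$ and put $k=b-c$. By the
$q$-binomial theorem \cite[I.2, Ex.~3]{Mac}, the last sum equals
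$\prod_{i=0}^{a-c-1}(1-Y^i)$. This is $1$ if $a=c$ and $0$ otherwise, which proves
the claim.

Next, $w(a,a)=w(a,0)=1$, and $w(a,b)=0$ unless $a\sqsubseteq b$. Indeed, in a
factor of $P$ where $a\not\sqsubseteq b$, either $a_0<b_0$, or the first failing
inequality produces a zero factor as in Lemma~\ref{lem:phi}. So the proof of
Lemma~\ref{lem:system} applies, with $X_0=1$: the system $F=\sfL_P\sfX F$, $F_0=1$
has a unique solution, and $F_e=\HLS_P$. The argument of Section~\ref{subsec:A}
now gives $\ol{F_a}=\epsilon(a)^{-1}X_aF_a$ for all $a\in P$. Take $a=e$.\qed

\section{Enumerating lattices by columns}\label{sec:lattices}

In this section $\phi$ is evaluated at $Y=q^{-1}$, and dimensions are taken over
$\mathbb F_q$.

\subsection{Subspaces avoiding a subspace}

Let $0=H_0\subset H_1\subset\dots\subset H_n=H$ be a complete flag of
$\mathbb F_q$-vector spaces. The \emph{position} of a subspace $U\leq H$ is the
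set $A\subseteq[n]$ determined by
\[
  \#(A\cap[i])=\dim H_i/(U\cap H_i)\qquad\text{for all }i\in[n].
\]

\begin{lem}\label{lem:subspaces}
Let $W\leq H$ have position $[n]\setminus B$. The number of subspaces $U$ of
position $A$ with $U\cap W=0$ is $q^{d_n(A)}\phi(A,B)$.
\end{lem}

\begin{proof}
We choose the spaces $U_i=U\cap H_i$ in turn, keeping $U_i\cap W=0$. If $i\in A$,
then $U_i=U_{i-1}$. Suppose that $i\notin A$, and put $a=\#(A\cap[i-1])$ and
$b=\#(B\cap[i-1])$. Then $U_i/U_{i-1}$ is a line in $H_i/U_{i-1}$ outside the
$a$-dimensional hyperplane $H_{i-1}/U_{i-1}$. There are $q^a$ such lines, and we
must discard those lying in the image of $W\cap H_i$.

If $i\notin B$, this image lies in the hyperplane, so nothing is discarded. If
$i\in B$, it has dimension $b+1$ and does not lie in the hyperplane, so
$q^a-q^b=q^a(1-q^{-(a-b)})$ lines remain. Multiplying over $i\notin A$ gives the
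result, because $\sum_{i\notin A}\#(A\cap[i-1])=d_n(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

For a lattice $\Gamma$, the spaces $\Gamma^{(i)}/\pi\Gamma^{(i)}$ form a complete
flag in $\Gamma/\pi\Gamma$. If $\pi\Gamma\leq\Lambda\leq\Gamma$, let
$\pos(\Gamma,\Lambda)$ be the position of $\Lambda/\pi\Gamma$. Thus
\begin{equation}\label{eq:pos}
  \#\bigl(\pos(\Gamma,\Lambda)\cap[i]\bigr)=\dim\Gamma^{(i)}/\Lambda^{(i)}.
\end{equation}
Since $\dim\Gamma^{(i)}/\pi\Gamma^{(i)}=i$, the sets $\pos(\Gamma,\Lambda)$ and
$\pos(\Lambda,\pi\Gamma)$ are complementary.

For any lattice $\Lambda$ put $\Lambda^+=V\cap\pi^{-1}\Lambda$ and
$c(\Lambda)=\pos(\Lambda^+,\Lambda)$. Fix a lattice~$\Gamma$. We have
$\Lambda^+=\Gamma$ if and only if $\pi\Gamma\leq\Lambda\leq\Gamma$ and
$\Lambda\cap\pi V=\pi\Gamma$. As $\Gamma\cap\pi V=\pi\Gamma^+$, such $\Lambda$
correspond to the subspaces of $\Gamma/\pi\Gamma$ that meet
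$W=\pi\Gamma^+/\pi\Gamma$ trivially. The position of $W$ is
$[n]\setminus c(\Gamma)$, so Lemma~\ref{lem:subspaces} gives
\begin{equation}\label{eq:step}
  \#\{\Lambda\mid\Lambda^+=\Gamma,\ c(\Lambda)=A\}=q^{d_n(A)}\phi(A,c(\Gamma)).
\end{equation}

Fix $m\geq1$ and consider the lattices $\Lambda\geq\pi^mV$. Put
$\Lambda_j=V\cap\pi^{-j}\Lambda$, so that $\Lambda_0=\Lambda$,
$\Lambda_j=\Lambda_{j-1}^+$, and $\Lambda_m=V$. Call the sets
$C_j=c(\Lambda_{j-1})$, for $j\in[m]$, the \emph{columns} of $\Lambda$. Choose
$\Lambda_{m-1},\dots,\Lambda_0$ in turn. By \eqref{eq:step} and
$c(V)=\varnothing$, the number of lattices with columns $(C_1,\dots,C_m)$ is
\begin{equation}\label{eq:count}
  \prod_{j=1}^mq^{d_n(C_j)}\prod_{j=1}^{m-1}\phi(C_j,C_{j+1}).
\end{equation}
By Lemma~\ref{lem:phi}, this vanishes unless the sequence is a tableau $T$
followed by empty sets. In that case the second product is $\Phi_T(q^{-1})$.

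The module $\Lambda_j^{(i)}/\Lambda^{(i)}$ is the $\pi^j$-torsion of
$V^{(i)}/\Lambda^{(i)}$. By \eqref{eq:pos}, the $j$th column of the diagram of
$\lambda^{(i)}(\Lambda)$ therefore has length
\[
  \dim\Lambda_j^{(i)}/\Lambda_{j-1}^{(i)}=\#(C_j\cap[i]).
\]
A partition $\lambda$ has $\lambda_k-\lambda_{k+1}$ columns of length $k$, so
$\Lambda$ contributes $\prod_j\bfZ_{n,C_j}$ to $\affS^{\mathrm{in}}_{n,\lri}$.
Empty columns have no effect, since $d_n(\varnothing)=0$ and
$\bfZ_{n,\varnothing}=1$. Letting $m\to\infty$ and comparing with
\eqref{eq:expand} proves the first formula.

For the second formula, equip the dual module $V^*$ with the flag
$(V_{(i)}^*)_i$. The map
\[
  \Lambda\longmapsto\Lambda^\perp=\{f\in V^*\mid f(\Lambda)\subseteq\pi^m\lri\}
\]
is a bijection from the lattices containing $\pi^mV$ to those containing
$\pi^mV^*$. We have $\Lambda^\perp\cap V_{(i)}^*=(\Lambda_{(i)})^\perp$. Hence, by
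the Smith normal form, $\lambda_{(i)}(\Lambda)$ and $\lambda^{(i)}(\Lambda^\perp)$
are complementary in the $i\times m$ rectangle.

Write the columns of $\Lambda^\perp$ as
$([n]\setminus C_m,\dots,[n]\setminus C_1)$. Then the $j$th column of
$\lambda_{(i)}(\Lambda)$ has length $\#(C_j\cap[i])$, so $\Lambda$ contributes
$\prod_j\bfZ_{n,C_j}$ to $\affS^{\mathrm{pr}}_{n,\lri}$. From \eqref{eq:phi} we
read off $\phi([n]\setminus B,[n]\setminus A)=\phi(A,B)$. The number of such
$\Lambda$ is thus \eqref{eq:count} with $d_n([n]\setminus C_j)$ in place of
$d_n(C_j)$. As $d_n([n])=0$, we conclude as before.\qed

\end{document}
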